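# THE CARLEN–LIEB TRACE INEQUALITY BY AN EIGENVALUE COMPUTATION

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Carlen and Lieb that
$$\Phi_p(A_1,\dots,A_n)=\mathrm{Tr}\Big(\big(\textstyle\sum_{j=1}^n A_j^p\big)^{1/p}\Big)$$
is jointly concave for $0<p\le 1$, jointly convex for $1\le p\le 2$, and neither for $p>2$. The eigenvalues of $(\sum_j A_j^p)^{1/p}$ turn out to be the positive eigenvalues of a block matrix in which no $p$-th powers occur. Concavity and convexity can be read off from the form of this matrix. The proof does not use the theorems of Epstein, Lieb or Ando, nor any operator monotonicity, operator convexity or complex analysis.

## I. INTRODUCTION

Throughout, $\mathcal H$ is a Hilbert space of finite dimension $d$. To a number $p>0$ and an $n$-tuple $\mathbf A=(A_1,\dots,A_n)$ of positive semidefinite operators on $\mathcal H$ we attach
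$$X(\mathbf A)=\Big(\sum_{j=1}^n A_j^p\Big)^{1/p},\qquad \Phi_p(\mathbf A)=\mathrm{Tr}\,X(\mathbf A). \tag{1.1}$$

Our purpose is to give an elementary proof of the following theorem.

**Theorem 1** *The function $\Phi_p$ is jointly concave if $0<p\le1$ and jointly convex if $1\le p\le 2$. If $p>2$ and $n,d\ge2$, it is neither convex nor concave, even as a function of $A_1$ alone.*

The condition $n,d\ge 2$ is needed because $\Phi_p$ is linear for $n=1$ and is the $\ell^p$ norm for $d=1$.

Apart from the range $1<p<2$, this is the main theorem of Carlen and Lieb [CL99]; for $p\ge2$ see also Ando and Hiai [AH]. The remaining range was conjectured in [CL99] and settled in [CL08]. The theorem implies a Minkowski inequality for partial traces, and through it the strong subadditivity of quantum entropy [LR].

In [CL99] the concavity is reduced to a theorem of Epstein [E], whose proof uses Herglotz functions. The simplest route known to us is the later one of [CL08]; see also [JR] and [Z]. There $\Phi_p$ is written as an extremum over an auxiliary operator $Y$ of an expression containing $\mathrm{Tr}\,A^pK^*Y^{1-p}K$. One then needs the joint concavity or convexity of this trace in $(A,Y)$, that is, the theorems of Lieb [L] and Ando [A]. Their short proofs [A, Ef, JR, NEE] pass to a tensor product and rest on a joint operator concavity or convexity theorem there. Epstein's theorem can also be obtained by Stein interpolation [Hu].

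One case has always been easy. As S. Sahi observed (see [CL99]), $\Phi_2$ is the trace norm of the column with entries $A_1,\dots,A_n$. We shall see that an argument of this kind works for every $0<p\le 2$.

Let real numbers $c_1,\dots,c_m$ and $t_1,\dots,t_m\ge0$ be given. Let $\mathcal K$ be the direct sum of $nm$ copies of $\mathcal H$, labelled by the pairs $(j,k)$ with $1\le j\le n$ and $1\le k\le m$. Define operators $\mathcal A$ and $T$ on $\mathcal K$, and $C:\mathcal H\to\mathcal K$, by
$$(\mathcal A\psi)_{j,k}=A_j\psi_{j,k},\qquad (T\psi)_{j,k}=t_k\psi_{j,k},\qquad (Cv)_{j,k}=c_kv .$$
Note that $T$ commutes with $\mathcal A$, and that $T$ and $C$ do not involve $\mathbf A$. Now form the self-adjoint operator
$$M(\mathbf A)=\mathcal A^{1/2}(CC^*-T)\mathcal A^{1/2}\quad\text{on }\mathcal K,\qquad\text{if } 0<p\le1, \tag{1.2}$$
$$M(\mathbf A)=\begin{bmatrix}0&C^*\mathcal A\\ \mathcal AC&-T\mathcal A\end{bmatrix}\quad\text{on }\mathcal H\oplus\mathcal K,\qquad\text{if } 1<p\le2. \tag{1.3}$$
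We write $M_+$ for the positive part of a self-adjoint operator $M$.

**Theorem 2** *Let $0<p\le2$, and let finitely many $n$-tuples of positive definite operators be given. There is a single choice of $m$, $c_k$, $t_k$ such that, for each given tuple $\mathbf A$, the strictly positive eigenvalues of $M(\mathbf A)$ are exactly the eigenvalues of $X(\mathbf A)$, with the same multiplicities. In particular,*
$$\Phi_p(\mathbf A)=\mathrm{Tr}\,M(\mathbf A)_+ . \tag{1.4}$$

Finitely many tuples are enough, since an inequality expressing convexity or concavity involves only three. For $p=2$ one takes $m=1$, $c_1=1$, $t_1=0$, and (1.4) is Sahi's observation.

Theorem 2 is proved in Section II by writing down the eigenvectors. Theorem 1 follows in Section III. These two sections are self-contained. Section IV shows that the same proof gives Epstein's theorem and the Minkowski inequality, and Section V comments on the sources of the method.

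## II. Proof of Theorem 2

The numbers $c_k$ and $t_k$ come from a fact about scalars.

**Lemma** *Let $0<q\le1$ and let $F$ be a finite subset of $(0,\infty)$. There are real numbers $c_1,\dots,c_m$ and $t_1,\dots,t_m\ge0$ such that*
$$x^q=\sum_{k=1}^m\frac{c_k^2\,x}{1+t_kx}\qquad\text{for all }x\in F. \tag{2.1}$$

**Proof:** For $q=1$ take $m=1$, $c_1=1$, $t_1=0$. For $q<1$ consider the vectors $y=(x^q)_{x\in F}$ and $\gamma(t)=\big(x/(1+tx)\big)_{x\in F}$ in $\mathbb R^F$. The substitution $u=tx$ gives
$$\int_0^\infty\gamma(t)\,t^{-q}\,dt=\kappa\,y,\qquad \kappa=\int_0^\infty\frac{u^{-q}}{1+u}\,du\in(0,\infty). \tag{2.2}$$
We must show that $y$ lies in the convex cone of finite nonnegative combinations of the $\gamma(t)$, $t>0$. If it does not, some linear functional $\ell\neq0$ is nonnegative on the cone and satisfies $\ell(y)\le0$. (In finite dimensions this does not require the cone to be closed.) By (2.2), the continuous nonnegative function $\ell(\gamma(t))$ then vanishes identically. This is impossible, because the functions $t\mapsto x/(1+tx)$, $x\in F$, have distinct poles and so are linearly independent. $\square$

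Now put $D=T\mathcal A\ge0$, and
$$q=p,\quad L=\mathcal A^{1/2}C\quad\text{if }p\le1;\qquad\qquad q=p-1,\quad L=\mathcal AC\quad\text{if }p>1.$$
In the two cases we have, respectively,
$$M=LL^*-D\qquad\text{and}\qquad M=\begin{bmatrix}0&L^*\\L&-D\end{bmatrix}.$$

Apply the Lemma to the set $F$ of all ratios $a/\lambda$, where $a$ is an eigenvalue of some $A_j$, $\lambda$ is an eigenvalue of $X(\mathbf A)$, and $\mathbf A$ runs through the given tuples. Fix one of these tuples and an eigenvalue $\lambda$ of $X=X(\mathbf A)$. By (2.1) and the spectral theorem,
$$\sum_k c_k^2A_j(\lambda+t_kA_j)^{-1}=(A_j/\lambda)^q .$$
Since $p-q$ is $0$ in the first case and $1$ in the second, in both cases
$$L^*(\lambda+D)^{-1}L=\sum_{j,k}c_k^2\,A_j^{1+p-q}(\lambda+t_kA_j)^{-1}=\lambda^{-q}\sum_jA_j^p=\lambda^{-q}X^p. \tag{2.3}$$

Let $Xv=\lambda v$, and set $\psi=(\lambda+D)^{-1}Lv$. Then
$$L^*\psi=\lambda^{p-q}v,\qquad Lv-D\psi=\lambda\psi. \tag{2.4}$$
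For $p\le1$ these equations give $M\psi=\lambda\psi$. For $p>1$ they say that $M(v,\psi)=\lambda(v,\psi)$. The eigenvector depends linearly on $v$, and it determines $v$ by the first equation in (2.4). Thus each eigenvalue of $X$ is an eigenvalue of $M$ of at least the same multiplicity.

This accounts for $d$ strictly positive eigenvalues of $M$. There are no more, because the quadratic form of $M$ is nonpositive on a subspace of codimension at most $d$: on $\ker L^*$ in the first case, and on $0\oplus\mathcal K$ in the second. $\square$

## III. Proof of Theorem 1

For any self-adjoint $M$,
$$\mathrm{Tr}\,M_+=\min\{\mathrm{Tr}\,R:\ R\ge0,\ R\ge M\}. \tag{3.1}$$
Indeed, $R=M_+$ is admissible. If $P$ projects onto the range of $M_+$, then every admissible $R$ satisfies $\mathrm{Tr}\,R\ge\mathrm{Tr}\,PR\ge\mathrm{Tr}\,PM=\mathrm{Tr}\,M_+$.

Let $0<p\le2$. As $\Phi_p$ is continuous and homogeneous of degree one, it suffices to compare $\Phi_p(\mathbf A+\mathbf B)$ with $\Phi_p(\mathbf A)+\Phi_p(\mathbf B)$ for positive definite tuples. Apply Theorem 2 to the three tuples $\mathbf A$, $\mathbf B$ and $\mathbf A+\mathbf B$.

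Suppose first that $0<p\le1$. Replacing $R$ by $\mathcal A^{1/2}R\mathcal A^{1/2}$ in (3.1), we get from (1.2) and (1.4)
$$\Phi_p(\mathbf A)=\min\{\mathrm{Tr}\,\mathcal AR:\ R\ge0,\ R\ge CC^*-T\}. \tag{3.2}$$
The same formula holds for $\mathbf B$ and $\mathbf A+\mathbf B$, with the same constraints on $R$. Since $\mathcal A$ is linear in $\mathbf A$, it follows that
$$\Phi_p(\mathbf A+\mathbf B)\ge\Phi_p(\mathbf A)+\Phi_p(\mathbf B).$$
This is the concavity.

Next suppose that $1<p\le2$. The operator (1.3) is linear in $\mathbf A$, so $R=M(\mathbf A)_++M(\mathbf B)_+$ is admissible in (3.1) for $M(\mathbf A+\mathbf B)$. By (1.4),
$$\Phi_p(\mathbf A+\mathbf B)\le\Phi_p(\mathbf A)+\Phi_p(\mathbf B).$$
This is the convexity. At $p=1$ the function $\Phi_p$ is linear, hence also convex.

Finally, let $p>2$. Padding with zeros, we may take $n=d=2$. Concavity fails because $\Phi_p(sI,I)=2(s^p+1)^{1/p}$ is strictly convex in $s>0$. To see that convexity fails, let $0<\varepsilon<1$ and put
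$$W=\begin{bmatrix}1&\varepsilon\\ \varepsilon&\varepsilon^2\end{bmatrix},\qquad J=\begin{bmatrix}1&-1\\-1&1\end{bmatrix},\qquad G=\frac{W+\varepsilon J}{1+\varepsilon}=\begin{bmatrix}1&0\\0&\varepsilon\end{bmatrix}.$$
We have $\Phi_p(W,W)=2^{1/p}(1+\varepsilon^2)$, and $\Phi_p(J,W)$ stays bounded as $\varepsilon\to0$. Convexity in the first argument would therefore give
$$\Phi_p(G,W)\le 2^{1/p}+O(\varepsilon). \tag{3.3}$$
On the other hand, $W$ has rank one, so $W^p=(1+\varepsilon^2)^{p-1}W\ge W$, and
$$G^p+W^p\ge\begin{bmatrix}2&\varepsilon\\ \varepsilon&\varepsilon^2\end{bmatrix}.$$
The matrix on the right has determinant $\varepsilon^2$, and its larger eigenvalue lies between $2$ and $3$. By the min–max principle,
$$\Phi_p(G,W)\ge2^{1/p}+(\varepsilon^2/3)^{1/p}.$$
Since $2/p<1$, this contradicts (3.3) for small $\varepsilon$. $\square$

## IV. Epstein's Theorem and the Minkowski Inequality

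The entries of $C$ need not be multiples of the identity. Allowing general entries gives Epstein's theorem [E], which is the case $n=1$, $p\le1$ below, together with its convex counterpart from [CL08].

**Theorem 3** *Fix linear maps $K_j:\mathcal H\to\mathcal H_j$ between finite dimensional Hilbert spaces. As a function of positive semidefinite operators $A_j$ on $\mathcal H_j$,*
$$\mathrm{Tr}\Big(\big(\textstyle\sum_jK_j^*A_j^pK_j\big)^{1/p}\Big)$$
*is jointly concave for $0<p\le1$ and jointly convex for $1\le p\le2$.*

**Proof:** Discarding the common kernel of the $K_j$, we may assume that $X=(\sum_jK_j^*A_j^pK_j)^{1/p}$ is positive definite whenever all the $A_j$ are. Let the summand $(j,k)$ of $\mathcal K$ be $\mathcal H_j$, and put $(Cv)_{j,k}=c_kK_jv$. Then
$$L^*(\lambda+D)^{-1}L=\lambda^{-q}\sum_jK_j^*A_j^pK_j=\lambda^{-q}X^p,$$
as in (2.3). The rest of Section II, and the proofs of concavity and convexity in Section III, are unchanged. $\square$

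We recall from [CL99] how the Minkowski inequality follows. For $A\ge0$ on $\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$, the partial trace $\mathrm{Tr}_2A^p$ has the form $\sum_jK_j^*A^pK_j$. Hence Theorem 3 applies to
$$\Psi_p(A)=\mathrm{Tr}_{1,3}\big((\mathrm{Tr}_2A^p)^{1/p}\big).$$
This function is invariant under conjugation by unitaries on $\mathcal H_1$, and the average of these conjugates of $A$ is $(\dim\mathcal H_1)^{-1}I\otimes\mathrm{Tr}_1A$. Jensen's inequality now yields
$$\mathrm{Tr}_3\Big(\big(\mathrm{Tr}_2(\mathrm{Tr}_1A)^p\big)^{1/p}\Big)\le\mathrm{Tr}_{1,3}\big((\mathrm{Tr}_2A^p)^{1/p}\big) \tag{4.1}$$
for $1\le p\le2$, and the opposite inequality for $0<p\le1$. The two sides agree at $p=1$, and comparing their derivatives there gives strong subadditivity.

## V. The Birman–Schwinger Principle and Related Work

The statements of Theorems 1 and 3 are not new. What we believe to be new is Theorem 2 and the proof based on it. Its ingredients are classical.

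The passage from (2.3) to (2.4) is the Birman–Schwinger principle [B, S]: a number $\lambda>0$ is an eigenvalue of $LL^*-D$ exactly when $1$ is an eigenvalue of $L^*(\lambda+D)^{-1}L$. For $p>1$ it is the analogous statement about a Schur complement. The integral (2.2) is the usual representation of a fractional power, which also underlies [A] and [JR]. The Lemma is a special case of Richter's theorem on finitely supported representing measures [R], and (3.1) is standard. Nearly parallel rank one matrices are a familiar test case for power means; see [AuH].

Closest in spirit, besides Sahi's argument, are three works on linear matrix pencils. Pálfia [P] represents operator concave functions through Schur complements of pencils. Fawzi, Saunderson and Parrilo [FSP] apply quadrature to integrals like (2.2) to obtain semidefinite approximations. Fawzi and Saunderson [FS] give a semidefinite representation of Epstein's function for rational $p$, built on the variational formula of [CL08] and on Lieb's function. The additional point here is that homogeneity lets the eigenvalue $\lambda$ itself serve as the scale in the resolvents. One matrix then carries the whole spectrum of $X$, and no auxiliary operator $Y$ is needed.

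A different short argument is proposed in the preprint [Ha], in the version dated July 2, 2013. It replaces $\mathrm{Tr}(A^p+B^p)^{1/p}$ by $\mathrm{Tr}\big[(L_A^p+R_B^p)^{1/p}(I)\big]$, where $L_A$ and $R_B$ denote left and right multiplication. These quantities differ in general. At $p=1/4$, expanding the fourth powers shows that the second exceeds the first by the squared Hilbert–Schmidt norm of $[A^{1/4},B^{1/4}]$. That argument therefore concerns a different function from $\Phi_p$.
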